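\documentclass[12pt]{article}
\usepackage{amsthm,amsfonts,amssymb,amsmath}
\usepackage{cite,hyperref}
\usepackage{fullpage}
\usepackage[shortlabels]{enumitem}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem*{ai}{AI Declaration}

\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Short Proofs for Tournament Anti-Sidorenko\\ Paths and Spiders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
An oriented graph is \emph{tournament anti-Sidorenko} if no tournament contains it with higher homomorphism density than a large random tournament does. We give short, self-contained proofs of the three main theorems of a recent paper of Chen, Clemen and Noel, which say that this property is held by:
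\begin{enumerate}[(1)]
\item all oriented paths with two blocks and three or more arcs;
\item all oriented paths whose blocks have two or more arcs and whose internal blocks have lengths divisible by four;
\item some orientation of each spider with three legs.
\end{enumerate}
The original proofs use entropy and a collection of certificates found by linear programming. Ours use a weighted Cauchy--Schwarz inequality and a scalar recurrence which controls the second and third moments of the number of walks starting at a vertex.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Many problems in extremal combinatorics ask whether a random structure contains the fewest, or the most, copies of a fixed substructure. The best known is Sidorenko's Conjecture~\cite{Sidorenko93} on copies of bipartite graphs, to which a counterexample was recently announced~\cite{OpenAI26}. This paper concerns the maximization problem for oriented trees in tournaments.

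Let $\vec{H}$ be an oriented graph with arc set $A(\vec{H})$, and put $a(\vec{H}):=|A(\vec{H})|$. A \emph{homomorphism} from $\vec{H}$ to a tournament $\vec{T}$ is a map $V(\vec{H})\to V(\vec{T})$ that sends arcs to arcs. The \emph{homomorphism density} $t(\vec{H},\vec{T})$ is the probability that a uniformly random map is a homomorphism. In a large random tournament it is close to $2^{-a(\vec{H})}$, which motivates the following definition.

\begin{defn}
We call $\vec{H}$ \emph{tournament anti-Sidorenko} if $2^{a(\vec{H})}t(\vec{H},\vec{T})\leq 1$ for all tournaments $\vec{T}$.
\end{defn}

The \emph{blocks} of an oriented path are its maximal directed subpaths, and those which avoid both leaves are \emph{internal}. Paths with a single block are tournament anti-Sidorenko by a theorem of Sah, Sawhney and Zhao~\cite{SahSawhneyZhao23}. Chen, Clemen and Noel~\cite{ChenClemenNoel26} extended this in two ways, the first of which had been conjectured by He, Mani, Nie, Tung and Wei~\cite[Conjecture~2.3]{HeManiNieTungWei25}.

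\begin{thm}[Chen, Clemen and Noel~\cite{ChenClemenNoel26}]
\label{th:2blocks}
If an oriented path consists of two blocks and has three or more arcs, then it is tournament anti-Sidorenko.
\end{thm}

\begin{thm}[Chen, Clemen and Noel~\cite{ChenClemenNoel26}]
\label{th:0mod4}
Suppose that each block of an oriented path has two or more arcs and that the number of arcs in each internal block is a multiple of four. Then the path is tournament anti-Sidorenko.
\end{thm}

Chen and Lin~\cite{ChenLin26} subsequently showed that a path with $k$ arcs and $r+1$ blocks is tournament anti-Sidorenko when $k\geq 1665r+1454$. Another version of their preprint, of which we have seen only the statement, relaxes this to $r+1\leq\frac12(1-4/\pi^2)(k+1)$. The latter condition covers all but finitely many of the paths in Theorems~\ref{th:2blocks} and~\ref{th:0mod4}.

Fox, Himwich, Mani and Zhou~\cite{FoxHimwichManiZhou24} conjectured that every tree has a tournament anti-Sidorenko orientation, and He et al.~\cite{HeManiNieTungWei25} confirmed this for caterpillars. The \emph{$(a,b,c)$-spider} is the tree formed by three paths, called \emph{legs}, of lengths $a,b,c\geq1$ which share one end, called the \emph{centre}. Such trees are \emph{$3$-spiders}. The case of the $(2,3,4)$-spider was posed as a problem in~\cite{HeManiNieTungWei25} and is settled by the third theorem.

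\begin{thm}[Chen, Clemen and Noel~\cite{ChenClemenNoel26}]
\label{th:3spider}
For all $a,b,c\geq1$, some orientation of the $(a,b,c)$-spider is tournament anti-Sidorenko.
\end{thm}

The proofs in~\cite{ChenClemenNoel26} use entropy to turn weighted forests, called \emph{sandwiches}, into inequalities. The sandwiches were found by linear programming, and those for Theorem~\ref{th:3spider} are spread over six congruence classes and an appendix of diagrams. We prove all three theorems using only the Cauchy--Schwarz and AM-GM inequalities and the spectral theorem for symmetric matrices. None of the results cited above is assumed.

\subsection{Outline of the Paper}

Section~\ref{sec:tricks} expresses densities in terms of a normalized adjacency operator and proves two consequences of the Cauchy--Schwarz inequality. Section~\ref{sec:walks} contains the main new ingredient, Lemma~\ref{lem:main}. It bounds the second and third moments of the number of walks of a given length starting at a random vertex. The third moment bound lets us treat the legs of a spider separately, which is why no congruence classes appear. Theorems~\ref{th:2blocks} and~\ref{th:0mod4} are deduced in Section~\ref{sec:paths} and Theorem~\ref{th:3spider} in Section~\ref{sec:spiders}. Section~\ref{sec:concl} contains some closing remarks.

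\section{Operator Tricks}
\label{sec:tricks}

For the rest of the paper, fix a tournament $\vec{T}$ on a set $V$ of $n$ vertices. The symbol $\E$ denotes averaging over independent uniform elements of $V$. For $f,h:V\to\mathbb{R}$, let $\ip{f}{h}:=\E(fh)$ and $\|f\|:=\ip{f}{f}^{1/2}$. Products, quotients and inequalities of functions are pointwise, and $\one$ is the all-ones function.

Let $W(x,y)$ equal $2$ if $(x,y)$ is an arc of $\vec{T}$, equal $1$ if $x=y$, and equal $0$ otherwise. Define
\[
\tau(\vec{H}):=\E\prod_{(u,v)\in A(\vec{H})}W(x_u,x_v).
\]
The product is always non-negative, and it equals $2^{a(\vec{H})}$ when $v\mapsto x_v$ is a homomorphism. Thus $2^{a(\vec{H})}t(\vec{H},\vec{T})\leq\tau(\vec{H})$, and our task in each theorem is to show that $\tau(\vec{H})\leq1$.

Define an operator $M$ and its adjoint $M^*$ by
\[
(Mf)(x):=\E_y W(x,y)f(y),\qquad (M^*f)(x):=\E_y W(y,x)f(y).
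\]
Both preserve non-negativity. Since $W(x,y)+W(y,x)=2$, we have
\begin{equation}
\label{eq:tournament}
Mf+M^*f=2\,\E f.
\end{equation}
In particular, by AM-GM,
\begin{equation}
\label{eq:inOut}
Mu\cdot M^*u\leq1\qquad\text{whenever }\E u=1.
\end{equation}
This is the inequality behind~\cite[Theorem~1.3]{HeManiNieTungWei25}. For $k\geq0$, let
\[
f_k:=M^k\one\qquad\text{and}\qquad g_k:=(M^*)^k\one.
\]
These are weighted counts of the walks of length $k$ which start and end, respectively, at a given vertex. They are strictly positive because $W(x,x)=1$, and $\E f_1=\E g_1=1$. Reversing every arc of $\vec{T}$ exchanges $M$ with $M^*$ and $f_k$ with $g_k$, so each inequality below has a \emph{reversed} form.

The first inequality of the next lemma is the inductive step of Sah, Sawhney and Zhao~\cite{SahSawhneyZhao23}.

\begin{lem}
\label{lem:weighted}
Every $f:V\to\mathbb{R}$ satisfies
\[
\ip{g_1}{(Mf)^2}\leq\ip{g_1}{f^2}\qquad\text{and}\qquad\ip{g_2}{(Mf)^2}\leq\|f\|^2.
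\]
\end{lem}

\begin{proof}
Let $u>0$ with $\E u=1$. By Cauchy--Schwarz, $(Mf)^2\leq Mu\cdot M(f^2/u)$. Multiplying by $M^*u$, applying \eqref{eq:inOut} and averaging gives
\[
\ip{M^*u}{(Mf)^2}\leq\ip{\one}{M(f^2/u)}=\ip{g_1}{f^2/u}.
\]
Now take $u=\one$ and $u=g_1$.
\end{proof}

The next lemma handles internal blocks. It is the operator form of the sandwich for the directed path with four arcs in~\cite[Section~5]{ChenClemenNoel26}, which suggested the choice $u=g_1$ above.

\begin{lem}
\label{lem:four}
The operators $M^4$ and $(M^*)^4$ have norm at most $1$.
\end{lem}

\begin{proof}
The kernel $K(x,y):=\E_zW(x,z)W(z,y)$ of $M^2$ is non-negative, with $\E_yK(x,y)=f_2(x)$ and $\E_xK(x,y)=g_2(y)$. For any $f$ and $h$, Cauchy--Schwarz gives
\[
\ip{h}{M^4f}^2=\bigl(\E_{x,y}K(x,y)\,(M^*h)(x)\,(Mf)(y)\bigr)^2\leq\ip{f_2}{(M^*h)^2}\,\ip{g_2}{(Mf)^2}.
\]
By Lemma~\ref{lem:weighted} and its reversed form, this is at most $\|h\|^2\|f\|^2$.
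\end{proof}

\section{Counting Walks Via a Scalar Recurrence}
\label{sec:walks}

This section is devoted to the following lemma.

\begin{lem}
\label{lem:main}
The following inequalities hold, as do their reversed forms.
\begin{enumerate}[(a)]
\item $\|f_k\|\leq1$ for all $k\geq2$.
\item $\ip{f_1}{f_k}\leq1$ for all $k\geq2$.
\item $\E f_k^3\leq1$ for all $k\geq3$.
\end{enumerate}
\end{lem}

The idea is to measure the irregularity of $\vec{T}$ by a single number $\beta$. We will see that, for $k\geq3$, the mean of $f_k$ is at most $1-\frac32\beta$ while its variance is at most $\beta$. The loss in the mean then outweighs the contribution of the variance to the third moment.

We start by splitting off the skew-symmetric part of $M$, as in~\cite{Grzesik+23,GrzesikKralLovaszVolec23,HeManiNieTungWei25}. Let $Uf:=Mf-\E f$ and $L:=U^*U=-U^2$. The matrix of $U$ has entries $(W(x,y)-1)/n$, so $L$ is positive semidefinite with trace less than $1$. If $h$ is an eigenvector of $L$ with a positive eigenvalue, then $Uh$ is a non-zero vector orthogonal to $h$ with the same eigenvalue. Positive eigenvalues are therefore repeated, and so all eigenvalues of $L$ lie in $[0,1/2]$.

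Give each eigenvalue a mass equal to the squared norm of the projection of $\one$ onto its eigenspace. This defines a probability measure $\nu$ on $[0,1/2]$, also used in~\cite{ChenLin26}, such that every real polynomial $p$ satisfies
\begin{equation}
\label{eq:spectral}
\ip{\one}{p(L)\one}=\int p(\lambda)\,d\nu\qquad\text{and}\qquad\ip{\one}{Up(L)\one}=0.
\end{equation}
The second identity holds because $Up(L)$ is skew-symmetric. From now on, $\lambda$ ranges over $[0,1/2]$. We set $\beta:=\int\lambda\,d\nu\in[0,1/2]$ and $m_k:=\E f_k>0$.

Define polynomials $s_k=s_k(\lambda)$ by $s_{-1}:=0$, $s_0:=1$ and
\begin{equation}
\label{eq:recurrence}
s_{k+1}:=m_k-\lambda s_{k-1}\qquad(k\geq0).
\end{equation}
Since $f_{k+1}=m_k+Uf_k$ and $U^2=-L$, induction on $k$ gives $f_k=s_k(L)\one+Us_{k-1}(L)\one$. So, by \eqref{eq:spectral}, for all $j,k\geq0$,
\begin{equation}
\label{eq:inner}
\ip{f_j}{f_k}=\int(s_js_k+\lambda s_{j-1}s_{k-1})\,d\nu\qquad\text{and}\qquad\|Uf_k\|^2=\int\lambda(s_k^2+\lambda s_{k-1}^2)\,d\nu.
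\end{equation}
Taking $j=0$ shows that $m_k=\int s_k\,d\nu$. Integrating \eqref{eq:recurrence} then yields
\begin{equation}
\label{eq:means}
m_{k+1}=m_k-\int\lambda s_{k-1}\,d\nu,
\end{equation}
which is equivalent to the prefix recurrence of~\cite{ChenLin26} in the case of a directed path. The first few values are
\[
s_1=1,\quad s_2=1-\lambda,\quad s_3=1-\beta-\lambda,\qquad m_0=m_1=1,\quad m_2=1-\beta.
\]
We now bound the two sequences $m_k$ and $s_k$ in turn.

\begin{lem}
\label{lem:means}
For all $k\geq3$, we have $m_k\leq1-\frac32\beta$. Consequently, $m_k\leq1-\beta$ for all $k\geq2$.
\end{lem}

\begin{proof}
Let $S_j:=s_0+\dots+s_j$ and $N_j:=1+m_0+\dots+m_{j-1}$. Then $S_0=N_0=1$ and $S_1=N_1=2$, and summing \eqref{eq:recurrence} gives $S_j=N_j-\lambda S_{j-2}$ for $j\geq2$. The sequence $N_j$ is increasing and $\lambda\leq1/2$, so induction shows that $N_j/2\leq S_j\leq N_j$. As $S_1=2$ and $N_2=3$, we get $S_j\geq3/2$ for all $j\geq1$. Summing \eqref{eq:means} now gives, for $k\geq3$,
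\[
m_k=1-\int\lambda S_{k-2}\,d\nu\leq1-\tfrac32\beta.\qedhere
\]
\end{proof}

\begin{lem}
\label{lem:polys}
For all $k\geq2$, we have $-1/2\leq s_k\leq1-\lambda/2$.
\end{lem}

\begin{proof}
The formulas for $s_2$ and $s_3$ settle the cases $k=2,3$. Let $k\geq4$. By induction, $s_0,\dots,s_{k-1}$ take values in $[-1/2,1]$. Hence $s_k=m_{k-1}-\lambda s_{k-2}\geq-1/2$ and, by \eqref{eq:means},
\[
m_{k-1}-m_{k-3}=-\int\lambda(s_{k-3}+s_{k-4})\,d\nu\leq\beta.
\]
Using \eqref{eq:recurrence} twice and then Lemma~\ref{lem:means}, we obtain
\begin{align*}
s_k&=(1-\lambda)m_{k-1}+\lambda(m_{k-1}-m_{k-3})+\lambda^2s_{k-4}\\
&\leq(1-\lambda)(1-\beta)+\lambda\beta+\lambda^2\\
&=1-\lambda(1-\lambda)-\beta(1-2\lambda)\leq1-\lambda/2.\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:main}]
We first note that
\begin{equation}
\label{eq:unit}
s_k^2+\lambda s_{k-1}^2\leq1\qquad\text{for all }k\geq2.
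\end{equation}
For $k=2$, the left side is $1-\lambda+\lambda^2$. For $k\geq3$, Lemma~\ref{lem:polys} bounds it by $(1+\lambda)(1-\lambda/2)^2=1-\lambda^2(3-\lambda)/4$.

Part (a) is immediate from \eqref{eq:inner} and \eqref{eq:unit}. For (b), we use \eqref{eq:inner}, the bound $s_{k-1}\leq1$ and Lemma~\ref{lem:means} to get
\[
\ip{f_1}{f_k}=m_k+\int\lambda s_{k-1}\,d\nu\leq m_k+\beta\leq1.
\]

For (c), let $k\geq3$. The mean minimizes the mean squared deviation, so \eqref{eq:inner} and \eqref{eq:unit} give
\[
\E(f_k-m_k)^2\leq\E(f_k-m_{k-1})^2=\|Uf_{k-1}\|^2\leq\beta.
\]
Also, $f_k\leq2m_{k-1}$ by \eqref{eq:tournament}, so $f_k+2m_k\leq4-5\beta$ by Lemma~\ref{lem:means}. Averaging the identity $y^3=m^3+3m^2(y-m)+(y+2m)(y-m)^2$ with $y=f_k$ and $m=m_k$, we find that
\[
\E f_k^3\leq\bigl(1-\tfrac32\beta\bigr)^3+(4-5\beta)\beta=1-\frac{\beta}{8}\bigl(4-14\beta+27\beta^2\bigr).
\]
The last quadratic has negative discriminant and is therefore positive, which proves (c).
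\end{proof}

\section{Paths With Prescribed Blocks}
\label{sec:paths}

Both theorems on paths now follow quickly.

\begin{proof}[Proof of Theorem~\ref{th:2blocks}]
Let $\vec{P}$ have blocks of lengths $a\leq b$. Since $a+b\geq3$, we have $b\geq2$. The vertex shared by the two blocks is a source or a sink, and accordingly $\tau(\vec{P})$ equals $\ip{f_a}{f_b}$ or $\ip{g_a}{g_b}$. If $a=1$, then this is at most $1$ by Lemma~\ref{lem:main}(b). If $a\geq2$, then it is at most $1$ by Cauchy--Schwarz and Lemma~\ref{lem:main}(a).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:0mod4}]
Let $\vec{P}$ have blocks of lengths $\ell_1,\dots,\ell_r$, in this order. If $r=1$, then $\tau(\vec{P})=m_{\ell_1}\leq1$. Otherwise, let $M_i$ be $M$ or $M^*$ according to whether the $i$th block points forwards or backwards. Then
\[
\tau(\vec{P})=\bigl\langle(M_1^*)^{\ell_1}\one,\;M_2^{\ell_2}\cdots M_{r-1}^{\ell_{r-1}}\,M_r^{\ell_r}\one\bigr\rangle.
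\]
The functions $(M_1^*)^{\ell_1}\one$ and $M_r^{\ell_r}\one$ have norm at most $1$ by Lemma~\ref{lem:main}(a). Each operator $M_i^{\ell_i}$ with $1<i<r$ has norm at most $1$ by Lemma~\ref{lem:four}. Thus $\tau(\vec{P})\leq1$.
\end{proof}

\section{3-Spiders}
\label{sec:spiders}

The third moment bound deals with every spider whose legs have length at least three. A shorter leg is treated as a weight in Lemma~\ref{lem:weighted}.

\begin{proof}[Proof of Theorem~\ref{th:3spider}]
We may assume that $a\leq b\leq c$. Form $\vec{H}$ by directing the leg of length $a$ towards the centre and the other two legs away from it. Conditioning on the image of the centre gives
\[
\tau(\vec{H})=\E(g_af_bf_c).
\]
If $a\geq3$, then AM-GM and Lemma~\ref{lem:main}(c) give $\tau(\vec{H})\leq\frac13\E(g_a^3+f_b^3+f_c^3)\leq1$.

For $a\leq2$, we use the bound $\tau(\vec{H})\leq\frac12\ip{g_a}{f_b^2}+\frac12\ip{g_a}{f_c^2}$. If $a=1$, then iterating the first inequality of Lemma~\ref{lem:weighted} gives $\ip{g_1}{f_k^2}\leq\ip{g_1}{\one}=1$ for every $k$. If $a=2$ and $b\geq3$, then its second inequality and Lemma~\ref{lem:main}(a) give $\ip{g_2}{f_k^2}\leq\|f_{k-1}\|^2\leq1$ for $k\in\{b,c\}$. In both cases, $\tau(\vec{H})\leq1$.

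Only the case $a=b=2$ remains. Here, reverse the arc at the leaf of the inward leg to obtain an orientation $\vec{H}'$. Since $\E f_1=1$, inequality \eqref{eq:inOut} gives
\[
\tau(\vec{H}')=\E(M^*f_1\cdot Mf_1\cdot f_c)\leq m_c\leq1.\qedhere
\]
\end{proof}

\section{Conclusion}
\label{sec:concl}

The proof of Theorem~\ref{th:3spider} gives slightly more than was claimed. If each leg of a $3$-spider is a directed path with at least three arcs, then the spider is tournament anti-Sidorenko whichever way the three legs point, because Lemma~\ref{lem:main}(c) applies to both $f_k$ and $g_k$. The argument as given does not cover spiders with more legs, and so it leaves the conjecture of~\cite{FoxHimwichManiZhou24} open. We also note that, as reported in~\cite{ChenClemenNoel26}, Kr\'al', Ku\v{c}er\'ak and Lidick\'y independently settled the $(2,3,4)$-spider using expansion methods.

\begin{ai}
This paper, including its proofs, was written by an AI model. It has not been refereed or formally verified.
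\end{ai}

\end{document}
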